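\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Ball}{{\mathcal B}}
\newcommand{\Ell}{{\mathcal E}}
\newcommand{\Code}{{\mathcal C}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Universal lattice codes achieving MIMO fading capacity with no gap}
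\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Luzzi and Vehkalahti proved that a single family of division algebra lattices comes within a constant gap of capacity on a large class of multi-antenna block fading channels. This work removes both the gap and the assumptions on the fading.

For each number of transmit antennas we prove the existence of one family of multiblock lattices with two properties. Under naive lattice decoding, the error probability is within $O(\log k/\sqrt k)$ of the sphere lower bound, uniformly over all sequences of $k$ channel matrices of full column rank. Under MMSE lattice decoding, one fixed codebook is reliable on every channel sequence whose white-input mutual information exceeds the rate. This holds at every signal-to-noise ratio, for any number of receive antennas, and without dithering. In particular, the ergodic capacity of isotropic fading channels is achieved with no knowledge of the fading statistics.

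The lattices are random sublattices of division algebra orders. The main tool is a bound of Minkowski--Hlawka type that holds for all fading matrices at once.
\end{abstract}

\section{Introduction}
Consider a multiple-input multiple-output (MIMO) channel with $n$ transmit and $n_r$ receive antennas, whose fading matrices $H_1,H_2,\dots$ are known only to the receiver. If the fading is ergodic and isotropic, the capacity under the power constraint $P$ is $\E[\log\det(I_n+\frac Pn H^\dagger H)]$ \cite{Tel}. One would like to reach this rate with a lattice code and a lattice decoder, and with a code that is not tuned to the law of the fading.

Luzzi and Vehkalahti \cite{LV} achieved this up to a constant gap. Suppose that $n_r\ge n$ and that $\frac1k\sum_{i\le k}\log\det H_i^\dagger H_i$ converges in probability to $\mu$. Their main theorem states that multiblock lattices with minimum determinant $1$ and volume at most $C_L^{n^2k}$ achieve every rate
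\begin{equation}\label{old}
R<\mu+n\log\frac Pn-n\log\frac{4nC_L}{\pi e}
\end{equation}
under maximum likelihood (ML) or naive lattice decoding. They obtain such lattices from class field towers. For their lattices the last term of \eqref{old} is about $4.4$ bits when $n=1$. No choice of lattices can bring it below $1.19\,n$ bits, because these lattices are sphere packings of density about $(\pi e/4nC_L)^{n^2k}$ or more, and the Kabatiansky--Levenshtein bound applies \cite{CS}. The authors ask whether the gap can be closed, and they suggest that doing so may require giving up some universality.

We show that the gap can be closed with no loss of universality. For an arbitrary sequence $H=(H_1,\dots,H_k)$, put
\begin{equation}\label{info}
\I_0(H)=\frac1k\sum_{i=1}^k\log\det\Big(\frac PnH_i^\dagger H_i\Big),\qquad
\I(H)=\frac1k\sum_{i=1}^k\log\det\Big(I_n+\frac PnH_i^\dagger H_i\Big).
\end{equation}
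We obtain one family of lattices, depending only on $n$, for which the following holds.
\begin{enumerate}
\item Naive lattice decoding is reliable on \emph{every} $H$ with $\I_0(H)\ge R+\epsilon$ (Theorem \ref{thm_naive}). Thus \eqref{old} holds without its last term. The resulting threshold is optimal for this decoder, and so is the second-order term.
\item Minimum mean square error (MMSE) lattice decoding of one fixed codebook is reliable on \emph{every} $H$ with $\I(H)\ge R+\epsilon$ (Theorem \ref{thm_mmse}). There is no condition on $P$, on $n_r$, or on the ranks and norms of the $H_i$. The threshold is the capacity of every isotropic stationary ergodic channel.
\end{enumerate}
In both cases the error probability decays exponentially in $k$, uniformly in $H$.

The construction passes from a division algebra order $\Lambda$ to a sublattice defined by random parity checks modulo a \emph{fixed} prime $p$. Every such sublattice inherits a large minimum determinant from $\Lambda$, and is preserved by the units congruent to $1$ modulo $p$. Modulo these units, the noncompact set of normalized channels has a fine net with $k^{O(k)}$ elements. The usual averaging argument is too weak for a union bound of this size. However, after a subspace of small dimension is set aside, the averaging bound fails with probability only $k^{-Ck}$, where $C$ is as large as we wish. The points in that subspace are few, and the minimum determinant makes them harmless.

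Our result is an existence theorem. Almost all choices of the parity checks work, but we do not exhibit one, and we make no claim about decoding complexity.

\subsection{Related work}
The closest work after \cite{LV} is that of Campello, Ling and Belfiore \cite{CLB}. They achieve the capacity of the compound MIMO channel, in which a single matrix stays fixed while the coherence time tends to infinity. They also achieve the capacity of the single antenna ergodic channel but, as they point out, that scheme needs the fading statistics, whereas \cite{LV} does not. In our setting the coherence time is $n$ and the $k$ matrices are unrelated, so the dimension of the set of channels grows linearly with the code length.

Lattices for a given i.i.d.\ fading law were studied by Vituri \cite{Vit}, and Liu and Ling \cite{LL} gave an explicit polar construction for one antenna. Hindy and Nosratinia reduced the gap for Rayleigh MIMO channels \cite{HN17}, and obtained a universal codebook within a constant gap for fading laws of finite support \cite{HN18}. The method of \cite{LV} was extended to other linear channels in \cite{LV2}, again with a gap. We know of no earlier lattice codes that have both zero gap and the universality of \cite{LV}.

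On the Gaussian channel, the limit for naive lattice decoding is due to Poltyrev \cite{Pol}, and its second-order term to Ingber, Zamir and Feder \cite{IZF}. MMSE lattice decoding with a dither was developed in \cite{EZ,ECD}. The undithered schemes of \cite{LB,DZB} need the signal-to-noise ratio (SNR) to exceed a threshold, and a centered lattice Gaussian code fails below SNR $1$ \cite{CDL}. We use one fixed shift, which serves all channels at once.

Several of our tools are borrowed. The orders are essentially those of \cite{LV}. Lifting linear codes to algebraic lattices is a standard construction \cite{KOO,Cam,CLB}. The use of units to absorb ill-conditioned channels, followed by quantization of what remains, appears in \cite{CLB}; the quantization goes back to \cite{RV}. Counting linearly independent tuples is the idea of Zyablov and Pinsker \cite{ZP}, and was applied to list decoding of lattices in \cite{ZV}. That small lists together with a large distance give reliable decoding was shown for the $q$-ary symmetric channel in \cite{PSW}, by a different method. Our use of Poisson summation follows Banaszczyk \cite{Ban}.

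\subsection{Organization of the paper}
Section \ref{sec_model} describes the channel, the codes and the decoders. Section \ref{sec_criterion} introduces a design criterion based on counting lattice points, and states that it can be met. Section \ref{sec_rates} contains the two coding theorems, which are applied to slow and ergodic fading in Section \ref{sec_capacity}. The lattices are constructed in Section \ref{sec_existence}. Section \ref{sec_discussion} lists some open questions, and the Appendix proves the theorem on MMSE decoding.

\subsection{Notation}
We write $\log$ for the logarithm in base $2$, $\ln$ for the natural logarithm, and $Q$ for the tail function of the standard real Gaussian law. The number $n$ is fixed, constants may depend on it, and $k$ is always assumed to be sufficiently large.

\section{Multiblock lattice codes}\label{sec_model}

\subsection{Channel model}
We use the $(n,n_r,k)$-multiblock channel of \cite{LV}. The transmitter sends $k$ matrices $X_i\in M_n(\C)$ of total energy at most $Pnk$, and the receiver observes
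\[
Y_i=H_iX_i+W_i,\qquad i=1,\dots,k.
\]
Here $H_i\in M_{n_r\times n}(\C)$ is known to the receiver. The noise is \emph{standard}, meaning that its entries are independent circularly symmetric complex Gaussians of variance $1$. A code has rate at least $R$ if it has at least $2^{Rnk}$ words. Unless stated otherwise, $H=(H_1,\dots,H_k)$ is an arbitrary deterministic sequence, and $P_e(H)$ is the error probability for a uniformly chosen codeword.

\subsection{Lattice codes}
We regard $V=M_n(\C)^k$ as an algebra under blockwise multiplication. It has complex dimension $N=n^2k$, inner product $\langle X,Y\rangle=\sum_i\Re\Tr(X_iY_i^\dagger)$ and Frobenius norm $\norm{\cdot}$. All lattices have full rank $2N$. For $D\in V$ let
\[
\nu(D)=\prod_{i=1}^k\abs{\det D_i}^{2/(nk)}.
\]
The function $\nu$ is multiplicative, and left or right multiplication by $D$ scales volumes by $\nu(D)^N$. The arithmetic-geometric mean inequality gives
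\begin{equation}\label{amgm}
\norm{D}^2\ge (N/n)\,\nu(D).
\end{equation}
The closed ball $\Ball(r)$ of radius $r$ about the origin has volume $(\pi r^2)^N/N!$, so
\begin{equation}\label{ballvol}
\max\Big\{\Big(\frac{\pi r^2}N\Big)^N,\ \frac1{e\sqrt N}\Big(\frac{\pi er^2}N\Big)^N\Big\}\le\Vol\Ball(r)\le\Big(\frac{\pi er^2}N\Big)^N.
\end{equation}
We will use two more standard facts. The \emph{packing bound} says that a set of minimum distance $d$ has at most $(1+2r/d)^{2N}$ points in a ball of radius $r$. \emph{Gaussian concentration} says that $\PP\{f(W)>\E f(W)+s\}\le e^{-s^2}$ when $W\in V$ is standard, $f$ is $1$-Lipschitz and $s\geq 0$.

Given a lattice $L\subset V$ of volume one, a rate $R>0$ and a shift $t\in V$, define
\begin{equation}\label{code}
\Code=(t+\alpha L)\cap\Ball(\sqrt N),\qquad \alpha^{2N}=\frac{\Vol\Ball(\sqrt N)}{2\cdot 2^{Rnk}}.
\end{equation}
The average of $\abs{\Code}$ over $t$ is $2\cdot2^{Rnk}$, and we only use shifts for which $\abs{\Code}\ge2^{Rnk}$. The word $X\in\Code$ is sent as $\sqrt{P/n}\,X$, which meets the power constraint. With $A_i=\sqrt{P/n}\,H_i$ the channel becomes $Y=AX+W$.

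The \emph{naive lattice decoder} minimizes $\norm{Y-AX'}^2$, and the \emph{MMSE lattice decoder} minimizes $\norm{Y-AX'}^2+\norm{X'}^2$. In both cases $X'$ ranges over the infinite set $t+\alpha L$, and ties count as errors. An upper bound on $P_e(H)$ for either decoder also holds for ML decoding.

\section{A design criterion for universal codes}\label{sec_criterion}

\subsection{Lattice points in block ellipsoids}
Let $G=\{H\in V:\nu(H)=1\}$. The criterion of \cite{LV} controls the shortest vector of each faded lattice $HL$, $H\in G$. To reach capacity we also need to control the number of points of $HL$ in larger balls.

A \emph{block ellipsoid} is a set $\Ell=\{x\in V:\norm{Dx-z}\le r\}$, where $D\in V$ is invertible and $z\in V$. Its volume is $\Vol\Ball(r)/\nu(D)^N$, and by rescaling we may always take $D\in G$.

\begin{definition}\label{def_good}
A family of lattices $L=L_{n,k}\subset V$ of volume one is \emph{uniformly good} if it satisfies the following two conditions for all large $k$.
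\begin{enumerate}[(G1)]
\item There is a constant $c_0\in(0,1]$ such that $\norm{Hx}^2\ge c_0N$ for all $H\in G$ and $x\in L\setminus\{0\}$.
\item For each $\eta\in(0,1]$ there is a constant $a$ such that, for $k\ge k_0(\eta)$, every block ellipsoid satisfies
\[
\abs{L\cap\Ell}\le N^a\Vol(\Ell)+e^{\eta N}.
\]
\end{enumerate}
\end{definition}

Condition (G1) is the linear growth of the reduced Hermite invariant required in \cite{LV}. For a single set $\Ell$, the mean value theorem of Minkowski and Hlawka gives a lattice with at most about $\Vol(\Ell)$ nonzero points in $\Ell$. Condition (G2) asks for nearly the same bound with \emph{one} lattice and \emph{all} block ellipsoids.

\subsection{Uniformly good families of lattices}
The next result is proved in Section \ref{sec_existence}.

\begin{theorem}\label{thm_exist}
For every $n\ge1$ there is a uniformly good family $L_{n,k}$, where $k$ runs through an infinite set $\K$ in which the ratio of consecutive elements tends to $1$.
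\end{theorem}

\section{Achievable rates for arbitrary channels}\label{sec_rates}
We begin with naive lattice decoding, for which the design criterion alone is sufficient.

\begin{theorem}\label{thm_naive}
Let $L_{n,k}$ be a uniformly good family. There are constants $b,c,k_0>0$, depending only on the family, with the following property. For $k\ge k_0$, for all $P,R>0$ and $n_r\ge n$, and for every sequence $H$ of matrices of rank $n$, naive lattice decoding of the code \eqref{code} satisfies
\begin{equation}\label{normal}
\Big|P_e(H)-Q\big(\sqrt k\,(\I_0(H)-R)\ln2\big)\Big|\le\frac{b\log k}{\sqrt k}.
\end{equation}
If moreover $\I_0(H)\ge R+\epsilon$ with $0<\epsilon\le1$, then $P_e(H)\le k^be^{-c\epsilon^2k}$.
\end{theorem}

\begin{remark}\label{rem_converse}
The lower bound on $P_e(H)$ in \eqref{normal} is the sphere bound, and it holds for every lattice of volume one. Hence no lattice in \eqref{code} can improve on \eqref{normal} by more than the error term, even if it is designed for the given $H$.
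\end{remark}

\begin{lemma}\label{lem_error}
Let $L$ belong to a uniformly good family, let $D\in V$ be invertible, and define $r_0$ by $\Vol\Ball(r_0)=\nu(D)^N$. Let $p_e$ be the probability that a standard $W\in V$ satisfies $\norm{W-v}\le\norm W$ for some $v\in DL\setminus\{0\}$. Then $p_e\ge\PP\{\norm W>r_0\}$. If $r_0^2\ge N/2$, then for all $r>0$
\begin{equation}\label{errorbound}
p_e\le\PP\{\norm W>r\}+N^a(r/r_0)^{2N}+e^{-c_0N/8},
\end{equation}
where $a$ is the constant in (G2) for $\eta=c_0/8$.
\end{lemma}

\begin{IEEEproof}
The Voronoi cell of $DL$ has the volume of $\Ball(r_0)$, and a centered ball has the largest Gaussian measure among sets of given volume. This gives the lower bound.

For the upper bound, let $f(v)=\PP\{\norm W\le r,\ \norm{W-v}\le\norm W\}$. For $v\neq0$ the second condition reads $2\langle W,v/\norm v\rangle\ge\norm v$. Thus $f$ is a nonincreasing function of $\norm v$, and $f(v)\le e^{-\norm v^2/4}$. By Fubini's theorem, $\int f\le\Vol\Ball(r)$.

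By \eqref{ballvol} we have $\nu(D)\ge\pi r_0^2/N\ge1$, so (G1) gives $f(v)\le f_0:=e^{-c_0N/4}$ on $DL\setminus\{0\}$. The sets $\{f>s\}$ are balls, and their preimages under $D$ are block ellipsoids up to their boundaries. Therefore (G2) gives
\[
\sum_{v\in DL\setminus\{0\}}f(v)=\int_0^{f_0}\abs{\{v\in DL\setminus\{0\}:f(v)>s\}}\,ds
\le\frac{N^a}{\nu(D)^N}\int f+f_0e^{c_0N/8}.
\]
Since $p_e\le\PP\{\norm W>r\}+\sum_{v}f(v)$, the bound \eqref{errorbound} follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm_naive}]
Write $A_i=O_i(A_i^\dagger A_i)^{1/2}$ with $O_i^\dagger O_i=I_n$. Multiplying $Y_i$ by $O_i^\dagger$ does not change the decision of the decoder, and the noise remains standard. Hence $P_e(H)$ is the probability $p_e$ of Lemma \ref{lem_error} for $D=\alpha(A^\dagger A)^{1/2}$. As $\nu(D)=\alpha^22^{\I_0(H)/n}$, we have
\[
(r_0^2/N)^N=2^{(\I_0(H)-R)nk-1}.
\]
Put $\Delta=\sqrt N\ln(r_0^2/N)=\sqrt k(\I_0(H)-R)\ln2-N^{-1/2}\ln2$.

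The variable $\norm W^2$ is a sum of $N$ independent exponential variables of mean one. By the Berry--Esseen theorem, uniformly in $u\in\R$,
\[
\PP\{\norm W^2>Ne^u\}=Q(\sqrt N(e^u-1))+O(N^{-1/2})=Q(\sqrt Nu)+O(N^{-1/2}).
\]
For the last step, the two values of $Q$ differ by $O(\sqrt Nu^2e^{-Nu^2/8})$ when $\abs u\le1$, and by an exponentially small amount otherwise. Thus $p_e\ge Q(\Delta)-O(N^{-1/2})$.

If $r_0^2<N/2$, then $Q(\Delta)$ is exponentially close to $1$ and \eqref{normal} follows. Otherwise we apply \eqref{errorbound} with $(r/r_0)^{2N}=N^{-a-1}$ and get
\[
p_e\le Q\big(\Delta-(a+1)N^{-1/2}\ln N\big)+O(N^{-1/2}).
\]
This proves \eqref{normal}, since $Q$ is Lipschitz.

If $\I_0(H)\ge R+\epsilon$, take $r=2^{\epsilon/(4n)}\sqrt N$ in \eqref{errorbound}. The first term is at most $e^{-c\epsilon^2k}$ by Gaussian concentration, and the second is at most $2N^a2^{-\epsilon N/(2n)}$.
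\end{IEEEproof}

The naive decoder ignores the power constraint, which is why $\I_0$ appears in place of $\I$. The same lattices achieve $\I$ when the decoder is regularized.

\begin{theorem}\label{thm_mmse}
Let $L_{n,k}$, $k\in\K$, be the lattices constructed in Section \ref{sec_existence}, and let $R>0$. There are constants $b,c,k_0>0$, depending only on $n$ and $R$, and for each $k\in\K$ with $k\ge k_0$ a shift $t$, with the following property. The code \eqref{code} has rate at least $R$, and under MMSE lattice decoding
\[
P_e(H)\le k^be^{-c\epsilon^2k}
\]
for all $P>0$, all $n_r\ge1$, all $0<\epsilon\le1$ and every sequence $H$ with $\I(H)\ge R+\epsilon$.
\end{theorem}

The proof is given in the Appendix. We may take $\epsilon=O(\sqrt{\log k/k})$ and still have $P_e(H)\to0$.

\begin{remark}\label{rem_allk}
For fixed $\epsilon$, Theorem \ref{thm_mmse} extends to all large $k$. Let $k'\ge k$ be the next element of $\K$. Use the code with $k'$ blocks and power $Pk/k'$, and do not send the last $k'-k$ blocks. This amounts to setting $H_i=0$ for $i>k$. The extended channel has mutual information at least $\frac k{k'}(\I(H)-n\log\frac{k'}k)$, which exceeds $R+\epsilon/2$ for large $k$.
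\end{remark}

\section{Achieving capacity for slow fading and ergodic channels}\label{sec_capacity}
We now let $\{H_i\}$ be a random process, independent of the message and of the noise. Conditioning on the fading in Theorems \ref{thm_naive} and \ref{thm_mmse} gives the following.

\begin{corollary}\label{cor_process}
The lattices of Section \ref{sec_existence} have these properties.
\begin{enumerate}[(a)]
\item Suppose that $n_r\ge n$, that the $H_i$ have rank $n$ almost surely, and that $\frac1k\sum_{i\le k}\log\det H_i^\dagger H_i\to\mu$ in probability. Then naive lattice decoding achieves every rate $R<\mu+n\log(P/n)$. At any rate above this value its error probability tends to $1$, for every choice of lattices in \eqref{code}.
\item Suppose that $\PP\{\I(H)<C-\epsilon\}\to0$ for all $\epsilon>0$. Then MMSE lattice decoding achieves every rate $R<C$.
\end{enumerate}
In both cases the codebook does not depend on the process.
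\end{corollary}

Part (a) has the hypotheses of the main theorem of \cite{LV}. Block lengths outside $\K$ are handled by leaving $o(k)$ blocks unused.

\subsection{Slow fading channel}
If all the $H_i$ are equal to one matrix $H_1$, then $\I(H)$ is the white-input capacity $\log\det(I_n+\frac PnH_1^\dagger H_1)$. By Theorem \ref{thm_mmse}, a single code of rate $R$ is reliable on all channels for which this capacity is at least $R+\epsilon$. This recovers the compound capacity reached in \cite{CLB}, now with equiprobable codewords and no dither at any SNR. The same code remains reliable if the channel changes during the transmission.

\subsection{Stationary ergodic channels}
\begin{corollary}\label{cor_ergodic}
Let $\{H_i\}$ be stationary and ergodic, and let $n_r$ and $P$ be arbitrary. The codes of Theorem \ref{thm_mmse} achieve every rate
\[
R<\E\Big[\log\det\Big(I_n+\frac PnH_1^\dagger H_1\Big)\Big].
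\]
This is the capacity if the law of $H_1$ is invariant under right multiplication by unitary matrices. For a general law, the same lattices achieve the capacity $\sup_{\Sigma\succeq0,\,\Tr\Sigma\le P}\E[\log\det(I_{n_r}+H_1\Sigma H_1^\dagger)]$ with a fixed linear precoder.
\end{corollary}

\begin{IEEEproof}
The terms in $\I(H)$ are nonnegative, so Birkhoff's theorem applies even if their mean is infinite. The first claim then follows from Corollary \ref{cor_process}(b), and the capacity formulas are those of \cite{Tel}.

For the last claim, it suffices by continuity to treat $0<\Tr\Sigma<P$. Send $\Sigma^{1/2}X_i$ in block $i$, for $X\in\Code$. This is the channel $H_i\Sigma^{1/2}$ with power $n$. Apply Lemma \ref{lem_typical} of the Appendix with $D_i=\Sigma/\Tr\Sigma$ and a small fixed $\delta$, together with \eqref{star}. It shows that only an exponentially small fraction of the words violate the power constraint. Removing them loses at most one bit in total and at most doubles the error probability.
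\end{IEEEproof}

In particular, the threshold $\I(H)$ in Theorem \ref{thm_mmse} cannot be improved by any code or decoder, since it equals the capacity for i.i.d.\ Rayleigh fading.

\section{Existence of uniformly good lattices}\label{sec_existence}

\subsection{Orders of small volume}
We rely on three published results.
\begin{itemize}
\item For each prime $q$, some number field has an infinite unramified Galois pro-$q$ extension \cite{GS}.
\item Let $K$ be a totally complex field with discriminant $d_K$, and let $\mathfrak p_1\neq\mathfrak p_2$ be primes of $K$. There is a central division algebra of degree $n$ over $K$ with an order whose $\Z$-discriminant $d$ satisfies $\abs d=(\mathrm N\mathfrak p_1\mathrm N\mathfrak p_2)^{n(n-1)}\abs{d_K}^{n^2}$ \cite[Theorem 6.14]{VHLR}.
\item If $[K:\Q]=2k$, the multiblock embedding of this algebra into $V$ is an injective ring homomorphism, and it maps the order to a lattice of volume $2^{-N}\sqrt{\abs d}$ \cite[Proposition 5]{LSV}.
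\end{itemize}
The next lemma repeats the construction of \cite{LV} with a denser set of degrees.

\begin{lemma}\label{lem_order}
There are a constant $C_0\ge1$ and an infinite set $\K$ of even integers, with consecutive ratios tending to $1$, such that the following holds. For each $k\in\K$ there is a lattice $\Lambda\subset V$ with $\Vol(\Lambda)\le C_0^N$, which is a subring containing $1$, and whose nonzero elements are invertible in $V$.
\end{lemma}

\begin{IEEEproof}
Let $K_0$ be the compositum of $\Q(e^{2\pi i/8})$ and of two fields as above, for $q=2$ and $q=3$. Then $K_0$ is totally complex, $4$ divides its degree, and it has unramified extensions of every degree $2^i$ and every degree $3^j$. Their composita $K$ have degree $2k=2^i3^j[K_0:\Q]$ and the same root discriminant $\delta_0$ as $K_0$. These values of $k$ have consecutive ratios tending to $1$, because $\log3$ is irrational.

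Take $\mathfrak p_1$ above $2$ and $\mathfrak p_2$ above $3$. Then $\abs d\le(6\delta_0)^{2N}$, so the image $\Lambda$ of the order has volume at most $(3\delta_0)^N$.
\end{IEEEproof}

Write $\omega=\Vol(\Lambda)^{1/N}\le C_0$, and let $\Lambda^*$ be the dual lattice.

\begin{lemma}\label{lem_dual}
We have $\nu(x)\ge1$ for $x\in\Lambda\setminus\{0\}$, and $\nu(y)\ge\omega^{-2}$ for $y\in\Lambda^*\setminus\{0\}$.
\end{lemma}

\begin{IEEEproof}
The first claim holds because $\nu(x)^N=[\Lambda:x\Lambda]$. For $x\in\Lambda$, the number $2n\sum_i\Re\Tr(x_i)$ is the real trace of left multiplication by $x$, and is therefore an integer. So the nondegenerate form $(x,x')\mapsto\sum_i\Re\Tr(x_ix_i')$ is rational on $\Lambda$. It follows that $y^\dagger\in\Q\Lambda$ for every $y\in\Lambda^*$, and hence a nonzero $y$ is invertible. Also $\Lambda^\dagger y\subset\Lambda^*$, since $\langle x,w^\dagger y\rangle=\langle wx,y\rangle$. Comparing volumes gives $\omega^N\nu(y)^N\ge\omega^{-N}$.
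\end{IEEEproof}

Fix a prime $p$, independent of $k$, such that $\kappa:=\sqrt p/(nC_0)\ge500$. Put
\[
c_0=\kappa/p,\qquad\Lambda_1=(\omega\sqrt p)^{-1/2}\Lambda,\qquad\text{so that }\Vol(\Lambda_1)=p^{-N/2}.
\]
By \eqref{amgm} and Lemma \ref{lem_dual}, for every $D\in V$,
\begin{align}
\norm{Dx}^2&\ge c_0N\nu(D)&&\text{for }x\in\Lambda_1\setminus\{0\},\label{d1}\\
\norm{Dx}^2&\ge\kappa pN\nu(D)&&\text{for }x\in p\Lambda_1\setminus\{0\},\label{d2}\\
\norm{Dx}^2&\ge\kappa N\nu(D)&&\text{for }x\in\Lambda_1^*\setminus\{0\}.\label{d3}
\end{align}

\begin{lemma}\label{lem_poisson}
Let $\mathcal M\subset V$ be a lattice whose dual has minimum distance $d$. If $rd\ge N$, then any ball of radius $r$ contains at most $6\sqrt N\Vol\Ball(r)/\Vol(\mathcal M)$ points of $\mathcal M$. Consequently, every block ellipsoid satisfies
\begin{equation}\label{fine}
\abs{\Lambda_1\cap\Ell}\le6\sqrt Np^{N/2}\big(\Vol(\Ell)+e^{-N}\big).
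\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $z$ be the center of the ball and $s=r^2/N$. By Poisson summation, the number of points is at most
\[
e^N\sum_{x\in\mathcal M}e^{-\norm{x-z}^2/s}\le\frac{(\pi es)^N}{\Vol(\mathcal M)}\sum_{y\in\mathcal M^*}e^{-\pi^2s\norm y^2}.
\]
We have $sd^2\ge N$. By the packing bound, the last sum is at most $1+\sum_{j\ge1}(2j+3)^{2N}e^{-\pi^2Nj^2}\le2$. The first claim now follows from \eqref{ballvol}.

Let $\Ell=\{x:\norm{Hx-z}\le r\}$ with $H\in G$. The dual of $H\Lambda_1$ is $(H^\dagger)^{-1}\Lambda_1^*$, so by \eqref{d3} the first claim applies when $r^2\ge N/\kappa$. If $r$ is smaller, increase $r^2$ to $N/\kappa$; the volume is then at most $(\pi e/\kappa)^N\le e^{-N}$.
\end{IEEEproof}

\subsection{Quantizing the channels}
\begin{lemma}\label{lem_round}
For fixed $a_1,a_2>0$, the set of $D\in V$ with $\prod_i(1+\norm{D_i})\le N^{a_1N}$ can be divided into $N^{O(N)}$ cells of diameter at most $N^{-a_2}$.
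\end{lemma}

\begin{IEEEproof}
Let $j_i=\lfloor\log(1+\norm{D_i})\rfloor$. Then $\sum_ij_i\le a_1N\log N$, so there are $N^{O(N)}$ possible sequences $(j_i)$. For a given sequence, at most $\prod_i(2^{j_i+3}N^{a_2+1})^{2n^2}=N^{O(N)}$ cubes of side $N^{-a_2-1}$ are needed.
\end{IEEEproof}

Let $\Gamma$ be the group of units of $\Lambda$ that lie in $1+p\Lambda$. It acts trivially on $\Lambda_1/p\Lambda_1$, so $uL=L$ for every $u\in\Gamma$ and every lattice $L$ between $p\Lambda_1$ and $\Lambda_1$.

\begin{lemma}\label{lem_net}
There is a set $G_0\subset G$ of size $N^{O(N)}$ such that every $H\in G$ can be written as $H=EH_0u$, where $H_0\in G_0$, $u\in\Gamma$, and $E-1$ has operator norm at most $N^{-2}$.
\end{lemma}

\begin{IEEEproof}
Minkowski's theorem, applied to a cube, shows that a lattice of volume $\beta^N$ has a nonzero point of squared norm at most $2N\beta$. Given $H$, choose $x\in\Lambda\setminus\{0\}$ such that $J=Hx$ satisfies $\norm J\le s:=\sqrt{2NC_0}$. By \eqref{amgm}, $1\le\nu(J)=\nu(x)\le C_1:=2nC_0$.

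We first bound the number of possible classes of $x^{-1}$ modulo $p\Lambda$. The lattice $x\Lambda$ contains a point $y=xw\ne0$, $w\in\Lambda$, with $\norm y^2\le2NC_0C_1$. Since $\Lambda$ has minimum distance at least $\sqrt{N/n}$, there are $e^{O(N)}$ possibilities for $y$. Moreover $\nu(y)\le C_1^2$, so $[\Lambda:p\Lambda y]=e^{O(N)}$. The class of $x^{-1}=wy^{-1}$ modulo $p\Lambda$ is determined by $y$ and by $w$ modulo $p\Lambda y$. Hence there are $e^{O(N)}$ classes.

Next, $\norm{J_i^{-1}}\le\sqrt n\,s^{n-1}/\abs{\det J_i}$ and $\abs{\det J_i}\le s^n$. Together with $\prod_i\abs{\det J_i}\ge1$, this gives
\[
\prod_i(1+\norm{J_i^{-1}})\le\big((1+\sqrt n)s^n\big)^k=N^{O(N)}.
\]
By Lemma \ref{lem_round}, $J^{-1}$ lies in one of $N^{O(N)}$ cells of diameter $N^{-3}$.

Let $G_0$ contain one element $H_0=J_0x_0^{-1}$ for each pair of a class and a cell that occurs. Suppose that $H=Jx^{-1}$ has the same class and cell as $H_0$. Since $x^{-1}-x_0^{-1}\in p\Lambda$, both $u=x_0x^{-1}$ and $u^{-1}=xx_0^{-1}$ lie in $1+p\Lambda$. Thus $u\in\Gamma$, and $H=EH_0u$ with $E=JJ_0^{-1}$. Finally, $E-1=J(J_0^{-1}-J^{-1})$ has operator norm at most $sN^{-3}\le N^{-2}$.
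\end{IEEEproof}

\subsection{A random sublattice}
Write $\bar x$ for the class of $x\in\Lambda_1$ in $\Lambda_1/p\Lambda_1\cong\F_p^{2N}$. Let $\Phi:\Lambda_1/p\Lambda_1\to\F_p^{N/2}$ be a uniformly random linear map, and put
\[
L=\{x\in\Lambda_1:\Phi\bar x=0\}.
\]
With probability $1-o(1)$ the map $\Phi$ is surjective, and then $\Vol(L)=1$.

\begin{lemma}\label{lem_sample}
Let $f:\Lambda_1^j\to[0,\infty)$ have finite support, and let $m\ge1$ and $\lambda>1$. With probability at least $1-\lambda^{-m}$ there is a subspace $U\subset\Lambda_1/p\Lambda_1$ of dimension at most $jm$ such that
\begin{equation}\label{sample}
\sum_{\mathbf x}f(\mathbf x)\le\lambda\,p^{-jN/2}\sum_{\mathbf x\in\Lambda_1^j}f(\mathbf x).
\end{equation}
The sum on the left is over the $\mathbf x\in L^j$ whose $j$ classes are linearly independent modulo $U$.
\end{lemma}

\begin{IEEEproof}
Let $\bar f=p^{-jN/2}\sum_{\Lambda_1^j}f$, which we may assume to be positive. Let $T$ be the sum of $f(\mathbf x_1)\cdots f(\mathbf x_m)$ over all $\mathbf x_1,\dots,\mathbf x_m\in L^j$ whose $jm$ classes are linearly independent. Independent classes have independent uniform images under $\Phi$, so $\E T\le\bar f^{\,m}$.

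Suppose that \eqref{sample} fails for every $U$. Sum over $\mathbf x_m$, then over $\mathbf x_{m-1}$, and so on, each time taking $U$ to be the span of the classes with smaller index. This gives $T>(\lambda\bar f)^m$, which by Markov's inequality has probability at most $\lambda^{-m}$.
\end{IEEEproof}

Let $\mathcal F$ be a family of at most $N^{a_0N}$ such functions. Call $\Phi$ \emph{regular} for $\mathcal F$ if the conclusion of Lemma \ref{lem_sample} holds for every $f\in\mathcal F$ and every $1\le m\le N$, with $\lambda=N^{(a_0+1)N/m}$. This fails with probability at most $N^{1-N}$.

The next two proofs define families $\mathcal F_1$ and $\mathcal F_2$ of size $N^{O(N)}$, which depend only on $\Lambda$ and $p$. \emph{We fix a surjective $\Phi$ that is regular for both, and let $L_{n,k}=L$.} Given $\eta\in(0,1]$, we will always take $m=\lfloor\eta N/(2\ln p)\rfloor$. Then
\begin{equation}\label{mchoice}
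p^{2m}\le e^{\eta N},\qquad\lambda\le N^{O(1/\eta)}.
\end{equation}

\begin{IEEEproof}[Proof of Theorem \ref{thm_exist}]
Condition (G1) follows from \eqref{d1}.

To define $\mathcal F_1$, divide $\Ball(p\sqrt N)$ into $N^{O(N)}$ cells of diameter $N^{-2}$, and choose a point $z'$ in each cell. The family $\mathcal F_1$ consists of the indicator functions on $\Lambda_1$ of the sets
\[
\Ell'=\{x:\norm{H_0x-z'}\le r'\},\qquad H_0\in G_0,\quad r'\in N^{-2}\Z\cap(0,2p\sqrt N].
\]

Now let $\Ell=\{x:\norm{Hx-z}\le r\}$ with $H\in G$. If $r<1$, then $\abs{L\cap\Ell}\le1$ by (G1). If $r>p\sqrt N$, then $L^*\subset p^{-1}\Lambda_1^*$ and \eqref{d3} allow us to apply Lemma \ref{lem_poisson} to $HL$, which gives $\abs{L\cap\Ell}\le6\sqrt N\Vol(\Ell)$. So assume that $1\le r\le p\sqrt N$. We may also assume that $\Ell$ contains a point of $L$. After translating by that point, we have $\norm z\le r$.

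By Lemma \ref{lem_net}, $HL=EH_0L$. If $\norm{EH_0x-z}\le r$, then $\norm{H_0x}\le3r$, and so $\norm{H_0x-z}\le r+3rN^{-2}$. Therefore $\abs{L\cap\Ell}\le\abs{L\cap\Ell'}$ for one of the sets $\Ell'$ with $r'\le r+1/N$. This set has $\Vol(\Ell')\le e^2\Vol(\Ell)$.

Let $U$ be the subspace given by regularity for $\Ell'$. By \eqref{fine}, at most $6\sqrt N\lambda(\Vol(\Ell')+e^{-N})$ points of $L\cap\Ell'$ have their class outside $U$. The other points lie in at most $p^m$ cosets of $p\Lambda_1$. If $4r'^2<\kappa pN$, then by \eqref{d2} each coset has at most one point in $\Ell'$. Otherwise, by the packing bound and \eqref{ballvol}, each coset has at most
\[
\Big(\frac{16r'^2}{\kappa pN}\Big)^N\le p^{-N}\Vol(\Ell')
\]
points in $\Ell'$. Altogether,
\[
\abs{L\cap\Ell}\le6\sqrt N\lambda\big(\Vol(\Ell')+e^{-N}\big)+\Vol(\Ell')+p^m,
\]
and (G2) follows from \eqref{mchoice}.
\end{IEEEproof}

\subsection{Pairs of lattice points}
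Under MMSE decoding the effective noise depends on the codeword, so we also need to count pairs. Call $(\alpha,r,t,B)$ \emph{admissible} if $1/N\le\alpha\le3$, $\sqrt N\le r\le2\sqrt N$ and $\norm t\le\sqrt N$, and if $B\in V$ has Hermitian blocks $B_i\succeq I_n$ with $\nu(B)\le N$. Put $S=(1-B^{-2})^{1/2}$. For $x,y\in\Lambda_1$ and a standard $W\in V$, let
\[
g(x,y)=\mathbf 1\{\norm{t+\alpha x}\le\sqrt N\}\;\PP\big\{\norm W\le N,\ \norm{SW-B^{-1}(t+\alpha x)-\alpha By}\le r\big\}.
\]

\begin{proposition}\label{prop_pairs}
For each $\eta\in(0,1]$ there is a constant $a$ such that the following holds for large $k$. For every admissible $(\alpha,r,t,B)$ there is a subspace $U\subset\Lambda_1/p\Lambda_1$ with $\abs U\le e^{\eta N}$ and
\[
\sum_{(x,y)}g(x,y)\le N^a\Big(\frac{\Vol\Ball(\sqrt N)}{\alpha^{2N}}+e^{-N}\Big)\Big(\frac{\Vol\Ball(r)}{\nu(\alpha B)^N}+e^{-N}\Big).
\]
The sum is over the $(x,y)\in L^2$ such that $\bar x$ and $\bar y$ are linearly independent modulo $U$.
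\end{proposition}

\begin{IEEEproof}
We have $\norm{B_i}\le\sqrt n\det B_i$ and $\prod_i\det B_i\le N^N$. By Lemma \ref{lem_round}, the admissible quadruples can be divided into $N^{O(N)}$ cells, on each of which $\alpha$, $r$, $t$, $S$, $B^{-1}$ and $\alpha B$ vary by at most $N^{-4}$. Choose a representative $(\alpha',r',t',B')$ in each cell. Let $g'$ be the corresponding function, with the radii $\sqrt N$ and $r'$ both increased by $1/N$. These functions $g'$ form the family $\mathcal F_2$.

When the conditions in $g(x,y)$ hold, we have $\norm x\le2N^{3/2}$ and $\norm y\le\norm{By}\le4N^2$. Passing to the representative therefore moves the two constrained vectors by $O(N^{-2})$. It follows that $g\le g'$.

For fixed $x$ and $W$, the condition on $y$ in $g'$ describes a block ellipsoid. Its volume is $O(\Vol\Ball(r)/\nu(\alpha B)^N)$, because the radius has changed by a factor $1+O(N^{-3/2})$ and $(\alpha B)^{-1}\alpha'B'-1$ has operator norm at most $N^{-3}$. In the same way, $x$ ranges over a ball of volume $O(\Vol\Ball(\sqrt N)/\alpha^{2N})$. Apply \eqref{fine} first to $y$ and then to $x$. This bounds $p^{-N}\sum_{\Lambda_1^2}g'$ by $O(N)$ times the product of the two parentheses in the statement. Regularity for $\mathcal F_2$ and \eqref{mchoice} complete the proof.
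\end{IEEEproof}

\section{Discussion and questions for further research}\label{sec_discussion}
The minimum determinant has a different role here than in \cite{LV}. There its value determines the gap to capacity. Here any bound of the form (G1) suffices, and the constant $c_0$ affects only the speed of convergence. Some such condition is needed for the naive decoder. Indeed, if the minimum determinant of $L$ is zero, then $HL$ has arbitrarily short vectors for suitable $H\in G$ \cite{LV}.

Several questions remain open. The first is to choose $\Phi$ explicitly, and to find an efficient decoder. The second concerns short codes, since our constants are far too large to say anything at practical lengths. Finally, Theorem \ref{thm_mmse} needs a margin of order $\sqrt{\log k/k}$, while Theorem \ref{thm_naive} has the exact second-order term. We do not know whether a single undithered lattice code attains the optimal dispersion under the power constraint on all channel sequences at once.

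\renewcommand{\thesubsection}{\Alph{subsection}}
\appendix
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

\subsection{A volume estimate}
\begin{lemma}\label{lem_typical}
Let $D\in V$ have Hermitian blocks $0\preceq D_i\preceq I_n$, let $\tau=n\sum_i\Tr D_i$, and let $0<\delta\le1$. The set $\{X\in\Ball(\sqrt N):\langle DX,X\rangle>\tau+\delta N\}$ is contained in a block ellipsoid of volume at most $e^{-\delta^2N/4}\Vol\Ball(\sqrt N)$.
\end{lemma}

\begin{IEEEproof}
Let $s=\delta/2$. On this set, $\norm{(1-sD)^{1/2}X}^2\le N-s\tau-s\delta N$. Left multiplication by $D$ has $N$ eigenvalues $d_j\in[0,1]$, whose sum is $\tau$. Since $-\ln(1-u)\le u+u^2$ for $0\le u\le1/2$, the volume of the ellipsoid divided by $\Vol\Ball(\sqrt N)$ is
\[
\Big(1-\frac{s\tau}N-s\delta\Big)^N\prod_j(1-sd_j)^{-1}\le e^{-s\tau-s\delta N}e^{s\tau+s^2N}=e^{-\delta^2N/4}.
\]
\end{IEEEproof}

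\subsection{Proof of Theorem \ref{thm_mmse}}
In this proof, constants depend only on $n$ and $R$. Put $\varrho=(R\ln2)/n$, so that $2^{Rnk}=e^{\varrho N}$. Since $\alpha^2e^\varrho\to\pi e$, we may assume that $8\le\alpha^2e^\varrho\le9$.

Apply (G2) with the parameter $\eta_0=\min(1,\varrho/2)$. For any shift $t$, and any block ellipsoid $\Ell$ of volume at most $\beta^N\Vol\Ball(\sqrt N)$, it gives
\begin{equation}\label{star}
\abs{(t+\alpha L)\cap\Ell}\le2N^a(\beta e^\varrho)^N+e^{\eta_0N}.
\end{equation}
Call a set \emph{negligible} if it has at most $e^{(\varrho-\gamma)N}$ elements for a constant $\gamma>0$. The set in \eqref{star} is negligible whenever $\beta$ is a constant smaller than $1$.

\smallskip
\emph{Step 1: choice of the shift.}
Fix $\sigma$ with $\max(0,1-\varrho)<\sigma<e^{-\varrho}$, and let $t$ be uniform modulo $\alpha L$. The probability that $t+\alpha L$ meets $\Ball(\sqrt{\sigma N})$ is at most $2(\sigma e^\varrho)^N$, which is exponentially small. On the other hand, $\E\abs{\Code}=2e^{\varrho N}$, and $\abs{\Code}\le3N^ae^{\varrho N}$ for every $t$ by \eqref{star}. Hence there is a shift such that
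\begin{equation}\label{shift}
\abs{\Code}\ge e^{\varrho N},\qquad\norm{X'}^2>\sigma N\quad\text{for all }X'\in t+\alpha L.
\end{equation}
We fix this shift, which does not depend on the channel. Replacing $t$ by a codeword, we may assume that $\norm t\le\sqrt N$.

\smallskip
\emph{Step 2: the effective noise.}
Let $\I(H)\ge R+\epsilon$, and put
\[
B=(1+A^\dagger A)^{1/2}\in V,\qquad\delta=\frac{\epsilon\ln2}{4n},\qquad r=(1+\delta)\sqrt N.
\]
Then $\nu(B)=2^{\I(H)/n}\ge e^{\varrho+4\delta}$. Completing the square shows that the decoder minimizes $\norm{B^{-1}A^\dagger Y-BX'}$. If $X$ is sent, the vector $Z=B^{-1}A^\dagger Y-BX$ equals $B^{-1}A^\dagger$ times the channel noise, minus $B^{-1}X$. We may therefore write
\[
Z=SW-B^{-1}X,\qquad S=(1-B^{-2})^{1/2},
\]
with $W$ standard in $V$. An error occurs exactly when $\norm{Z-Bv}\le\norm Z$ for some $v\in\alpha L\setminus\{0\}$.

Apply Lemma \ref{lem_typical} to $D=B^{-2}$. By \eqref{star} and \eqref{shift}, all but a fraction $2N^ae^{-\delta^2N/4}+e^{-\varrho N/2}$ of the codewords satisfy $\norm{B^{-1}X}^2\le\tau+\delta N$. For these codewords,
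\[
\E\norm Z^2=N-\tau+\norm{B^{-1}X}^2\le(1+\delta)N.
\]
As $\norm Z$ is a $1$-Lipschitz function of $W$, it exceeds $r$ with probability at most $e^{-\delta^2N/4}$. Also $\PP\{\norm W>N\}\le e^{-N}$. Averaging over the code gives
\begin{equation}\label{term1}
\PP\{\norm Z>r\text{ or }\norm W>N\}\le3N^ae^{-\delta^2N/4}+e^{-\varrho N/2}+e^{-N}.
\end{equation}

If $\norm Z\le r$, a vector $v$ that causes an error satisfies $\norm{Bv}\le2r\le3\sqrt N$. We call any $v\in\alpha L\setminus\{0\}$ with $\norm{Bv}\le3\sqrt N$ a \emph{candidate}. If $\nu(B)>N$, then by \eqref{d1} there are no candidates, and \eqref{term1} proves the theorem. So we assume that $\nu(B)\le N$. The quadruple $(\alpha,r,t,B)$ is then admissible.

From now on we write $X=t+\alpha x$ and $v=\alpha y$ with $x,y\in L$. We call $\bar x$ and $\bar y$ the classes of $X$ and $v$.

\smallskip
\emph{Step 3: independent pairs.}
Let $\eta$ be a small constant, to be fixed in Step 5, and let $U$ and $a'$ be given by Proposition \ref{prop_pairs}. We have
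\[
\frac{\Vol\Ball(\sqrt N)}{\alpha^{2N}}=2e^{\varrho N},\qquad
\frac{\Vol\Ball(r)}{\nu(\alpha B)^N}=\frac{2e^{\varrho N}(1+\delta)^{2N}}{\nu(B)^N}\le2e^{-2\delta N}.
\]
Consider the errors with $\norm Z\le r$ and $\norm W\le N$ that are caused by a candidate for which $\bar x,\bar y$ are independent modulo $U$. Dividing the bound of the proposition by $\abs{\Code}$, we see that their probability is at most
\begin{equation}\label{term2}
9N^{a'}e^{-2\delta N}.
\end{equation}

\smallskip
\emph{Step 4: dependent pairs.}
It remains to treat the cases $\bar x\in U$ and $\bar y\in U+\F_p\bar x$. We start with two consequences of \eqref{d2}.

First, each class contains at most one candidate. Indeed, distinct $v,v'$ in the same class satisfy $\norm{B(v-v')}^2\ge\alpha^2\nu(B)\kappa pN\ge8\kappa pN>36N$.

Second, the codewords in any one class form a negligible set. The minimum distance $d_p$ of $\alpha p\Lambda_1$ satisfies $d_p^2\ge8\kappa pe^{-\varrho}N$. If $\varrho<4$, then
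\begin{equation}\label{lowrate}
d_p>8\sqrt{pN},
\end{equation}
and a class contains at most one codeword. If $\varrho\ge4$, the packing bound shows that the number of codewords in a class is at most
\begin{equation}\label{highrate}
e^{\varrho N}\big(e^{-\varrho/2}+(2\kappa p)^{-1/2}\big)^{2N}\le25^{-N}e^{\varrho N}.
\end{equation}

Define the margin
\[
\Psi(X,v)=\norm{Bv}^2+2\langle X,v\rangle=\norm{Av}^2+\norm{X+v}^2-\norm X^2,
\]
and let $\gamma_0=\min\{1,\ 4c_0,\ \varrho/(2p),\ \sigma-1+\varrho\}>0$. The inequality $\norm{Z-Bv}\le\norm Z$ is equivalent to $2\langle W,SBv\rangle\ge\Psi(X,v)$. For a candidate, the left side is a centered Gaussian of variance at most $18N$. Hence a candidate with $\Psi(X,v)\ge\gamma_0N$ causes an error with probability at most $e^{-\gamma_0^2N/36}$.

\smallskip
\emph{Claim.} Fix $\xi\in\F_p$ and $u\in\Lambda_1/p\Lambda_1$. Let $\mathcal S$ be the set of codewords $X$ for which there is a candidate $v=v(X)$ with $\bar y=\xi\bar x+u$ and $\Psi(X,v)<\gamma_0N$. Then $\mathcal S$ is negligible, uniformly in $\xi$, $u$ and the channel.

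\smallskip
\emph{Case $\xi=0$.} The candidate $v$ does not depend on $X$. By \eqref{d1} we have $\norm{Bv}^2\ge8c_0N$, so every $X\in\mathcal S$ satisfies $2\langle X,v\rangle\le-\norm{Bv}^2/2$. Since $\norm v\le\norm{Bv}$, it follows that
\[
\norm{X+v/4}^2\le N-\norm{Bv}^2/16\le(1-c_0/2)N.
\]
Thus $\mathcal S$ is negligible by \eqref{star}.

\smallskip
\emph{Case $\xi\ne0$ and $\varrho\ge4$.} Apply \eqref{star} with shift $0$ and $\beta=9e^{-\varrho}$. It shows that there are at most $2N^a9^N+e^N\le10^N$ candidates. Each of them determines the class $\bar x=\xi^{-1}(\bar y-u)$. By \eqref{highrate}, $\abs{\mathcal S}\le(2/5)^Ne^{\varrho N}$.

\smallskip
\emph{Case $\xi\ne0$ and $\varrho<4$.} By the pigeonhole principle, there are nonzero integers $\ell,h$ with $\abs\ell,\abs h<\sqrt p$ and $\ell\xi\equiv h\pmod p$. For $X\in\mathcal S$, the vectors $\ell v(X)-hX$ all lie in one coset of $\alpha p\Lambda_1$, and have norm at most $4\sqrt{pN}$. By \eqref{lowrate} they are all equal. Hence, for a fixed $z\in V$,
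\[
v(X)=\theta(X-z),\qquad\theta=h/\ell,\qquad\theta^2\ge1/p.
\]

Suppose first that $\norm{A(X-z)}^2\le\varrho N$. Then $\norm{A(X-z)}^2+\norm X^2\le(1+\varrho)N$. The left side has the form $\norm{BX-z'}^2$ plus a nonnegative constant. These codewords therefore lie in a block ellipsoid with $\beta\le(1+\varrho)e^{-\varrho}<1$, and they form a negligible set.

For any other $X\in\mathcal S$, the point $X'=X+v(X)$ of $t+\alpha L$ satisfies
\[
\norm{X'}^2=\Psi(X,v)+\norm X^2-\norm{Av}^2<(1+\gamma_0-\theta^2\varrho)N.
\]
If $\theta=-1$, the right side is at most $\sigma N$, which contradicts \eqref{shift}. If $\theta\ne-1$, the map $X\mapsto X'=(1+\theta)X-\theta z$ is injective, and $\norm{X'}^2<(1-\varrho/(2p))N$. By \eqref{star}, these codewords also form a negligible set. This proves the claim.

\smallskip
\emph{Step 5: conclusion.}
Let $\gamma_1>0$ be a constant such that every class of codewords and every set $\mathcal S$ in Step 4 has at most $e^{(\varrho-\gamma_1)N}$ elements. Neither $\gamma_0$ nor $\gamma_1$ depends on $\eta$, so we may now choose $\eta=\frac12\min(\gamma_1,\gamma_0^2/36)$.

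Take the union bound over the $\abs U$ classes $\bar x\in U$ and over the $p\abs U$ pairs $(\xi,u)\in\F_p\times U$. The errors caused by dependent pairs have probability at most
\begin{equation}\label{term3}
(p+1)e^{\eta N}\big(e^{-\gamma_1N}+e^{-\gamma_0^2N/36}\big)\le2(p+1)e^{-\eta N}.
\end{equation}
The error probability $P_e(H)$ is at most the sum of \eqref{term1}, \eqref{term2} and \eqref{term3}. Since $\delta=\epsilon\ln2/(4n)$ and $N=n^2k$, this sum is at most $k^be^{-c\epsilon^2k}$ for suitable constants $b,c>0$.\hspace*{\fill}\IEEEQED

\end{document}
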